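\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\size}[1]{\left\vert {#1} \right\vert}
\newcommand{\seq}[1]{\langle {#1} \rangle}
\newcommand{\p}{\mathcal{P}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\bbP}{\mathbb{P}}

\title[A short proof of the strong DDG]{A short proof of the strong
downward directed grounds hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Forcing, Set-theoretic geology, Downward directed grounds
hypothesis}
\subjclass[2020]{Primary 03E40, 03E45}

\begin{document}

\begin{abstract}
Usuba proved in ZFC that any set-indexed family of grounds has a common
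ground. We give a short and self-contained proof of this theorem, based on
one proposition about equivalence relations with few classes. The proof
uses no covering or approximation properties, no trees, no models of
fragments of ZFC, and no appeal to Bukovsk\'y's theorem.
\end{abstract}
\maketitle

\section{Introduction}

An inner model $W$ of ZFC is a \emph{ground} if $V=W[G]$ for some filter
$G$ which is set-generic over $W$. Laver \cite{Laver} and Woodin showed
that grounds are definable, and by Reitz \cite{Reitz} and
Fuchs-Hamkins-Reitz \cite{FHR} a single formula lists all of them as $W_r$,
with $r$ ranging over sets. Set-theoretic geology studies how these models
sit inside one another. One of its first questions, asked in \cite{FHR},
was whether set many grounds always have a ground below them all. This
statement is the \emph{strong downward directed grounds hypothesis}, or
\emph{strong DDG}. Usuba answered the question.

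\begin{thm}[Usuba \cite{Usuba}]\label{main}
For every set $X$, there is a ground $W$ of $V$ which is included in, and
is a ground of, $W_r$ for every $r\in X$.
\end{thm}

Among the consequences is that the mantle, the intersection of the grounds,
is a forcing invariant model of ZFC.

The proof in \cite{Usuba} has the following steps, and we know of no
earlier proof which departs from this outline.
\begin{enumerate}
\item Covering functions taken from the $W_r$ are interleaved. This gives
models $L[A]\subseteq\bigcap_{r\in X}W_r$ which have the uniform covering
property up to a prescribed height.
\item These models are shown to have, locally, the approximation property
of Hamkins \cite{Hamkins}. This is an induction with three cases, using
elementary submodels and Kurepa's theorem on narrow trees.
\item Hamkins' uniqueness theorem is reproved for models of ZFC without the
power set axiom, by a second interleaving.
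\item A coherent class of local models is selected by the pigeonhole
principle, and their union is an inner model.
\item The union is a ground by Bukovsk\'y's theorem \cite{Buk73}, which is
quoted. Proofs of that theorem can be found in \cite{Buk17} and, by way of
infinitary logic, in \cite{FFS}.
\end{enumerate}

In this paper we interleave equivalence relations instead of covering
functions. The result is that every subset of an ordinal $\la$ is a union
of classes of an equivalence relation on $\la$ which lies in all the $W_r$,
the number of classes being bounded independently of $\la$
(Proposition~\ref{key}). This one proposition gives both the existence and
the uniqueness of the local models, so it replaces (1) and (3), and nothing
corresponding to (2) remains. Its conclusion is also strong enough that (5)
can be replaced by an elementary argument, which we give in full
(Lemma~\ref{balcar}).

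Several ingredients are due to others. The argument for
Lemma~\ref{balcar} is that of Balcar's theorem on supports \cite{Balcar};
see also \cite{Buk18}. Building a long chain which visits each model
cofinally often is an idea from Hamkins' uniqueness proof (see
\cite{Laver}), and it was Usuba who used it to find sets common to many
grounds. The use of models $L[A]$, and step (4), are taken from
\cite{Usuba} as well. Our contribution is Proposition~\ref{key} and the
observation that it suffices. The results of \cite{Usuba} on very large
cardinals need a separate argument and are not treated here.

\section{Basic materials}

We work in ZFC. An \emph{inner model} is a transitive class model of ZFC
containing the ordinals. Cardinalities and cardinal arithmetic are computed
in $V$. Forcing notions are preorders. For a function or relation $R$, we
write $R[x]$ for the image of $x$ under $R$. For an infinite cardinal $\ka$
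we put
\[
\ka^*=\bigl(2^{\ka^+}\bigr)^+ .
\]

Besides the basic theory of forcing and of $L[A]$, we use the usual
criterion for inner models.

\begin{fact}[Jech {\cite[Theorem 13.9]{Jech}}]\label{criterion}
Let $W$ be a transitive class closed under the G\"odel operations. If every
subset of $W$ is included in an element of $W$, then $W$ is a model of ZF
containing the ordinals.
\end{fact}

The uniform listing $r\mapsto W_r$ of the grounds is needed only so that
Theorem~\ref{main} and its proof can be expressed in first order terms. Its
existence also follows from the arguments below; see Note~\ref{definable}.

The letter $\theta$ will always denote an uncountable cardinal with
$\size{V_\theta}=\theta$. Such cardinals form a proper class.

\begin{note}\label{coding}
Let $M$ be an inner model. We recall three standard points.
\begin{enumerate}
\item If $A\in M$ is a set of ordinals, then $L[A]$ is an inner model and
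$A\in L[A]\subseteq M$.
\item If $S\in M$ and $\ka>\size{S}$ is a cardinal, then $M$ contains an
injection of $S$ into $\ka$, because $M$ contains a well-ordering of $S$.
This applies when $S\in M\cap V_\theta$ and $\ka=\theta$.
\item Every $a\in M$ is coded by a set of ordinals $x\in M$, in the sense
that any inner model containing $x$ recovers $a$ by a transitive collapse.
If $a\in V_\theta$, then $x$ can be taken to be a bounded subset of
$\theta$.
\end{enumerate}
\end{note}

\section{Grounds and the fiber property}

In this section we characterize the grounds. A \emph{fiber} of a function
$f$ is a set of the form $f^{-1}[\{\xi\}]$. Thus a subset $x$ of the domain
is a union of fibers of $f$ exactly when $x=f^{-1}[f[x]]$.

\begin{define}
Let $M$ be an inner model and $\ka$ an infinite cardinal. We say that $M$
has the \emph{$\ka$-fiber property} if, for every $S\in M$, each
$x\subseteq S$ in $V$ is a union of fibers of some function $f:S\to\ka$
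with $f\in M$. If this holds for every $S\in M\cap V_\theta$, we say that
$M$ has the $\ka$-fiber property \emph{below $\theta$}.
\end{define}

This is a variant of the boundedness condition of Vop\v{e}nka's school (see
\cite{VH} and \cite{Buk17}), and the next two lemmas are in substance
classical.

\begin{lemma}\label{ground}
If $V=W[G]$, where $G\subseteq\bbP\in W$ is generic over $W$, then $W$ has
the $\ka$-fiber property for every infinite cardinal
$\ka>2^{\size{\bbP}}$.
\end{lemma}
\begin{proof}
Let $x\subseteq S\in W$, and let $\dot x$ be a name for $x$. In $W$, define
\[
f(s)=\{p\in\bbP: p\Vdash \check s\in\dot x\}\qquad(s\in S).
\]
Since $s\in x$ if and only if $f(s)$ meets $G$, the set $x$ is a union of
fibers of $f$. Now compose $f$ with an injection of $\p(\bbP)\cap W$ into
$\ka$ which lies in $W$.
\end{proof}

\begin{lemma}[after Balcar \cite{Balcar}]\label{balcar}
An inner model $W$ with the $\ka$-fiber property is a ground of every inner
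model $N\supseteq W$, and in particular of $V$.
\end{lemma}
\begin{proof}
In $N$, list the subsets of $\ka$ without repetition as
$\seq{y_\eta:\eta<\nu}$, and put
\[
P=\nu\times\ka\in W,\qquad G=\{\seq{\eta,\xi}\in P:\xi\in y_\eta\}\in N.
\]
We first observe:
\begin{itemize}
\item[($*$)] If $x\in N$ and $x\subseteq S\in W$, then $x=R[G]$ for some
relation $R\subseteq P\times S$ in $W$.
\end{itemize}
Indeed, let $x$ be a union of fibers of $f:S\to\ka$, where $f\in W$. As
$f[x]\in N$, we have $f[x]=y_\eta$ for some $\eta$. Then
$R=\{\seq{\seq{\eta,f(s)},s}:s\in S\}$ is as required.

We shall define in $W$ a preorder on $P$ for which $G$ is generic. By
($*$), there is a relation $R\in W$ such that
\[
R[G]=\{D\in W: D\subseteq P\setminus G\}.
\]
In $W$, form a graph on $P$ by joining distinct points $p$ and $q$ whenever
one of them is $R$-related to a set containing the other. Let $p^\perp$ be
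the set of neighbors of $p$. The choice of $R$ gives:
\begin{enumerate}
\item[(i)] If $p\in G$, then $p^\perp\cap G=\emptyset$.
\item[(ii)] If $D\in W$ and $D\subseteq P\setminus G$, then
$D\subseteq p^\perp$ for some $p\in G$.
\end{enumerate}
Let $p\le q$ mean $p^\perp\supseteq q^\perp$.

The set $G$ is nonempty by (ii). It is directed: if $p,q\in G$, then
$p^\perp\cup q^\perp$ misses $G$ by (i), so (ii) gives $s\in G$ with
$s\le p,q$. It is upward closed: if $p\in G$, $p\le q$ and $q\notin G$,
then (ii) gives $s\in G$ with $q\in s^\perp$, whence
$s\in q^\perp\subseteq p^\perp$, contrary to (i). Finally, suppose that a
dense set $D\in W$ misses $G$. Take $p$ with $D\subseteq p^\perp$, and
$d\in D$ with $d\le p$. Then $d\in p^\perp\subseteq d^\perp$, although the
graph has no loops.

So $G$ is a generic filter over $W$, and $W[G]\subseteq N$. By ($*$), every
set of ordinals in $N$ belongs to $W[G]$. Hence $W[G]=N$ by
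Note~\ref{coding}(3).
\end{proof}

\section{The fiber property and intersections of models}

In this section we show that, at the price of passing from $\ka$ to
$\ka^*$, the function in the fiber property can be found in many models at
once.

\begin{prop}\label{key}
Let $\ka<\theta$ be an infinite cardinal, and let $M_r$ $(r\in X)$ be
uniformly definable inner models, where $0<\size{X}\le\ka$. Suppose that
each $M_r$ has the $\ka$-fiber property below $\theta$. Then for every
ordinal $\la<\theta$, each $x\subseteq\la$ is a union of fibers of some
function $f:\la\to\ka^*$ with $f\in\bigcap_{r\in X}M_r$.
\end{prop}
\begin{proof}
Call an equivalence relation on $\la$ \emph{coarse} if it has at most
$2^\ka$ classes. An intersection of at most $\ka$ coarse relations is
coarse, since $(2^\ka)^\ka=2^\ka$. In the following two claims, $M$ is any
one of the models $M_r$.

\begin{claim}\label{refine}
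For every coarse $E$ there is a coarse $E'\in M$ with $E'\subseteq E$.
\end{claim}
\begin{proof}
Take $h:\la\to\p(\ka)$ such that
$\alpha\mathrel{E}\beta\iff h(\alpha)=h(\beta)$. The set
$\{\seq{\alpha,\xi}:\xi\in h(\alpha)\}$ is a union of fibers of some
$g:\la\times\ka\to\ka$ in $M$. Let $\alpha\mathrel{E'}\beta$ mean that
$g(\alpha,\xi)=g(\beta,\xi)$ for all $\xi<\ka$. Then $E'\in M$, it has at
most $\ka^\ka=2^\ka$ classes, and $\alpha\mathrel{E'}\beta$ implies
$h(\alpha)=h(\beta)$.
\end{proof}

\begin{claim}\label{chain}
If $\seq{E_i:i<\ka^+}\in V$ is a $\subseteq$-decreasing sequence of
relations on $\la$, each of which belongs to $M$, then
$\bigcap_{i<\ka^+}E_i\in M$.
\end{claim}
\begin{proof}
The set $\{E_i:i<\ka^+\}$ is a union of fibers of some function
$g:\p(\la\times\la)\cap M\to\ka$ in $M$. There are at most $\ka$ of these
fibers, so one of them, say $C$, contains $E_i$ for unboundedly many
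$i<\ka^+$. Now $C\in M$ and $C\subseteq\{E_i:i<\ka^+\}$, so
$\bigcap_{i<\ka^+}E_i=\bigcap C\in M$.
\end{proof}

Let $\seq{r_i:i<\ka^+}$ list each element of $X$ unboundedly often, and let
$E^x$ be the coarse relation ``$\alpha\in x\iff\beta\in x$''. Using
Claim~\ref{refine}, choose by recursion on $i<\ka^+$ coarse relations $E_i$
such that
\[
E_i\in M_{r_i}\quad\text{and}\quad E_i\subseteq E^x\cap\bigcap_{j<i}E_j .
\]
Put $E=\bigcap_{i<\ka^+}E_i$. For each $r\in X$ we have
$E=\bigcap\{E_i:r_i=r\}$, so $E\in M_r$ by Claim~\ref{chain}.

The equivalence relation $E$ has at most $(2^\ka)^{\ka^+}<\ka^*$ classes.
Order the classes by their least elements, and let $f(\alpha)<\ka^*$ be the
position of the class of $\alpha$. Every $M_r$ computes this same function
$f$ from $E$. Since $E\subseteq E^x$, the set $x$ is a union of fibers of
$f$.
\end{proof}

The case of two models is a uniqueness theorem.

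\begin{cor}\label{unique}
Let $\ka<\theta$, and let $M$ and $N$ be definable inner models with the
$\ka$-fiber property below $\theta$. If $\p(\ka^*)\cap M=\p(\ka^*)\cap N$,
then $M\cap V_\theta=N\cap V_\theta$.
\end{cor}
\begin{proof}
By symmetry and Note~\ref{coding}(3), it is enough to show that $x\in N$
whenever $x\in M$ and $x\subseteq\la<\theta$. Take $f\in M\cap N$ as in
Proposition~\ref{key}. Then $f[x]\in\p(\ka^*)\cap M\subseteq N$, and so
$x=f^{-1}[f[x]]\in N$.
\end{proof}

\section{The strong DDG}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $X\neq\emptyset$. By Lemma~\ref{ground} and replacement,
there is an infinite cardinal $\ka\ge\size{X}$ such that $W_r$ has the
$\ka$-fiber property for every $r\in X$. Put $\mu=\ka^*$. By
Lemma~\ref{balcar}, it suffices to find an inner model
$W\subseteq\bigcap_{r\in X}W_r$ with the $\mu$-fiber property.

From now on we consider only $\theta>\mu$. Call a model
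\emph{$\theta$-good} if it has the $\mu$-fiber property below $\theta$ and
is of the form $L[A]$ for a set of ordinals $A\in\bigcap_{r\in X}W_r$. This
is a first order property of $A$ and $\theta$. A $\theta$-good model is
included in $W_r$ for every $r\in X$, and it is $\theta'$-good for all
$\theta'<\theta$.

\begin{claim}\label{good}
For every $\theta$ there is a $\theta$-good model.
\end{claim}
\begin{proof}
List the subsets of $\theta$ as $\seq{x_\eta:\eta<\gamma}$ and lay them end
to end in the ordinal product $\la=\theta\cdot\gamma$:
\[
x=\{\theta\cdot\eta+\alpha:\eta<\gamma,\ \alpha\in x_\eta\}.
\]
The $W_r$ have the $\ka$-fiber property at all heights, so by
Proposition~\ref{key}, $x$ is a union of fibers of some $f:\la\to\mu$ in
$\bigcap_{r\in X}W_r$. Let $A$ be the image of $f$ under the G\"odel
pairing function. Then $A\in\bigcap_{r\in X}W_r$ and $f\in L[A]$.

Suppose $z\subseteq S\in L[A]\cap V_\theta$. Take an injection
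$e:S\to\theta$ in $L[A]$, and $\eta<\gamma$ with $e[z]=x_\eta$. For
$s\in S$ we have $s\in z\iff\theta\cdot\eta+e(s)\in x$. Hence $z$ is a
union of fibers of the function $s\mapsto f(\theta\cdot\eta+e(s))$, which
belongs to $L[A]$.
\end{proof}

Call $\p(\mu^*)\cap M$ the \emph{trace} of $M$. There are only set many
possible traces. So by Claim~\ref{good} and replacement, some $t$ is the
trace of a $\theta$-good model for unboundedly many $\theta$, and therefore
for every $\theta$. By Corollary~\ref{unique}, applied with $\mu$ in place
of $\ka$, all $\theta$-good models with trace $t$ have the same
intersection with $V_\theta$. Call this set $U_\theta$. If
$\theta'<\theta$, then $U_{\theta'}=U_\theta\cap V_{\theta'}$, since
$\theta$-good models are $\theta'$-good. Thus the definable class
$W=\bigcup_\theta U_\theta$ satisfies:
\begin{quote}
For every $\theta$, there is a $\theta$-good model $M$ with
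$W\cap V_\theta=M\cap V_\theta$.
\end{quote}

Everything we need follows by taking $\theta$ large enough. The class $W$
is transitive, is included in $\bigcap_{r\in X}W_r$, is closed under the
G\"odel operations, and contains a well-ordering of each of its elements.
For $\alpha<\theta$ we have
$W\cap V_\alpha=M\cap V_\alpha\in M\cap V_\theta\subseteq W$, so every
subset of $W$ is included in an element of $W$. By Fact~\ref{criterion},
$W$ is an inner model. Finally, if $x\subseteq S\in W\cap V_\theta$, then
$x$ is a union of fibers of some $f:S\to\mu$ in $M$, and $f\in W$ because
$f$ has rank less than $\theta$. So $W$ has the $\mu$-fiber property.
\end{proof}

\section{Some consequences of the proof}

We close with two remarks which are not needed for Theorem~\ref{main}.

\begin{note}\label{definable}
The uniform definability of the grounds can be read off from
Corollary~\ref{unique}. Let $W$ be a ground, let $\ka$ be as in
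Lemma~\ref{ground}, and put $t=\p(\ka^*)\cap W$. Consider the pairs
$\seq{\theta,A}$ such that $\theta>\ka^*$, $A$ is a set of ordinals, $L[A]$
has the $\ka$-fiber property below $\theta$, and $\p(\ka^*)\cap L[A]=t$.
For each $\theta>\ka^*$, a code $A\in W$ for $W\cap V_\theta$ gives such a
pair, and for this pair $L[A]\cap V_\theta=W\cap V_\theta$. By
Corollary~\ref{unique}, the same equality holds for all such pairs. So $W$
is the union of the sets $L[A]\cap V_\theta$, which defines $W$ from
$r=\seq{\ka,t}$. By Fact~\ref{criterion}, it is a first order property of
$r$ that the class so defined is a ground. One lets $W_r$ be this class
when it is a ground, and $V$ otherwise.
\end{note}

\begin{note}
Suppose that $V$ is an extension of $W_r$ by $\bbP_r$ for $r\in X$. Any
infinite cardinal $\ka\ge\size{X}$ exceeding every $2^{\size{\bbP_r}}$ can
be used in Section~5. Lemma~\ref{balcar} then presents $V$ and each $W_r$
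as an extension of $W$ by a forcing of size at most $2^{\ka^*}$. In
particular, if $\size{X}$ and the $\size{\bbP_r}$ are bounded below an
uncountable strong limit cardinal $\delta$, then these forcings have size
less than $\delta$. Schlutzenberg \cite{Schl} draws such a local form of
the theorem from Usuba's proof. That proof also yields a sharper chain
condition for the forcing than our bound does. The chain condition is not
part of the strong DDG, and we have not tried to optimize the cardinals.
\end{note}

\begin{thebibliography}{99}

\bibitem{Balcar} B.~Balcar,
\emph{A theorem on supports in the theory of semisets}.
Comment. Math. Univ. Carolin. 14 (1973), 1--6.

\bibitem{Buk73} L.~Bukovsk\'y,
\emph{Characterization of generic extensions of models of set theory}.
Fund. Math. 83 (1973), 35--46.

\bibitem{Buk17} L.~Bukovsk\'y,
\emph{Generic extensions of models of ZFC}.
Comment. Math. Univ. Carolin. 58 (2017), 347--358.

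\bibitem{Buk18} L.~Bukovsk\'y,
\emph{Balcar's theorem on supports}.
Comment. Math. Univ. Carolin. 59 (2018), 443--449.

\bibitem{FFS} S.~D.~Friedman, S.~Fuchino, H.~Sakai,
\emph{On the set-generic multiverse}. arXiv:1607.01625.

\bibitem{FHR} G.~Fuchs, J.~D.~Hamkins, J.~Reitz,
\emph{Set-theoretic geology}.
Ann. Pure Appl. Logic 166 (2015), 464--501.

\bibitem{Hamkins} J.~D.~Hamkins,
\emph{Extensions with the approximation and cover properties have no new
large cardinals}. Fund. Math. 180 (2003), 257--277.

\bibitem{Jech} T.~Jech,
\emph{Set Theory}. Third millennium edition, Springer, 2003.

\bibitem{Laver} R.~Laver,
\emph{Certain very large cardinals are not created in small forcing
extensions}. Ann. Pure Appl. Logic 149 (2007), 1--6.

\bibitem{Reitz} J.~Reitz,
\emph{The Ground Axiom}. J. Symbolic Logic 72 (2007), 1299--1317.

\bibitem{Schl} F.~Schlutzenberg,
\emph{Choice principles in local mantles}. arXiv:2006.01119.

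\bibitem{Usuba} T.~Usuba,
\emph{The downward directed grounds hypothesis and very large cardinals}.
J. Math. Log. 17 (2017), 1750009. arXiv:1707.05132.

\bibitem{VH} P.~Vop\v{e}nka, P.~H\'ajek,
\emph{The Theory of Semisets}. Academia and North-Holland, 1972.

\end{thebibliography}
\end{document}
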